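\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\HH}{\pv H}
\newcommand{\Hbar}{\ov{\pv H}}
\newcommand{\p}{\varphi}
\newcommand{\X}{\mathscr X}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title[Maximal subgroups of free profinite monoids]{The maximal subgroups of free profinite monoids are exactly the projective profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rhodes and Steinberg showed that closed subgroups of free profinite
monoids are projective. We show that every projective profinite group
occurs as a \emph{maximal} subgroup, and that every countably based one
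is the group of a minimal subshift on two letters. More generally, for
an arbitrary pseudovariety of groups $\HH$, the maximal subgroups of
free pro-$\Hbar$ monoids are exactly the $\HH$-projective groups. It
follows that all closed subgroups of these monoids are projective if
and only if $\HH$ is saturated. As an application, we remove the
hypothesis of closure under extensions from the freeness theorems for
the minimal ideal and for sofic shifts.
\end{abstract}
\maketitle

\section{Introduction}

Which profinite groups are maximal subgroups of a free profinite monoid?
Rhodes and Steinberg~\cite{RS}, answering a question of Margolis and
Lubotzky, proved that such a group has to be projective. Every
projective profinite group does occur as a closed subgroup, but this
gives no control over the maximal subgroup containing it. The question
of which ones are maximal subgroups, and in particular whether a
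non-trivial free pro-$p$ group can be one, goes back, to our knowledge,
to Zalesskii.

Most of the known maximal subgroups come from Almeida's construction,
which attaches one to each irreducible subshift. Sturmian subshifts give
free profinite groups, while certain substitutions give non-free
ones~\cite{Almeida}. Almeida and Costa~\cite{AC} found presentations for
the groups of all non-periodic primitive substitutions.
Steinberg~\cite{St} proved that the group of the minimal ideal is free,
and Costa and Steinberg~\cite{CS} extended this to irreducible sofic
shifts. More recently Almeida, Costa and Goulet-Ouellet have studied the
groups of $S$-adic subshifts~\cite{ACG1,ACG2};\footnote{The text
of~\cite{ACG2}, which concerns invertible directive sequences, was not
available to us.} in~\cite{ACG1} they describe the range of
possibilities for minimal subshifts as largely unexplored. We show here
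that projectivity and the obvious bound on the weight are the only
restrictions.

There is also a relative form of the problem. For a pseudovariety of
groups $\HH$, let $\Hbar$ be the pseudovariety of finite monoids all of
whose subgroups lie in $\HH$. The main result of~\cite{RS} is that closed
subgroups of free pro-$\Hbar$ monoids are projective provided $\HH$ is
\emph{arborescent}, that is, contains every extension whose kernel is an
abelian group in $\HH$ and whose quotient is in $\HH$. The hypothesis is
needed to keep a wreath product inside $\Hbar$, and it excludes the
abelian, the nilpotent and the supersolvable groups. Our argument is
different and needs no hypothesis on $\HH$.

We fix some terminology. The \emph{maximal subgroup} $G_e$ of a monoid
$M$ at an idempotent $e$ is the group of units of $eMe$. A pro-$\HH$
group $P$ is \emph{$\HH$-projective} if, given continuous epimorphisms
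\begin{equation}\label{problem}
\chi\colon P\longrightarrow B,\qquad \alpha\colon A\longrightarrow B
\qquad\text{with } A\in\HH,
\end{equation}
there is always a continuous homomorphism $\til\chi\colon P\to A$ with
$\alpha\til\chi=\chi$. When $\HH$ consists of all finite groups one says
\emph{projective}. The pseudovariety $\HH$ is \emph{saturated} if it
contains each finite group $A$ whose Frattini quotient $A/\Phi(A)$ it
contains.

We write $F(X)$ for the free pro-$\Hbar$ monoid on a profinite space $X$.
This covers free monoids on arbitrary sets or spaces, which may be
replaced by their profinite completions. The \emph{weight} of a space is
the least cardinality of a base, and $\kappa(X)$ denotes the larger of
$\aleph_0$ and the weight of $X$.

Suppose $X$ is finite and $\X\subseteq X^{\mathbb Z}$ is an irreducible
subshift with language $L(\X)$. The elements of the closure
$\ov{L(\X)}\subseteq F(X)$ that have every element of $\ov{L(\X)}$ as a
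factor form a regular $\mathscr J$-class $J(\X)$;
see~\cite[Section~3]{CS}. Its maximal subgroup, which is well defined up
to isomorphism, is denoted $G_{\HH}(\X)$.

\begin{Thm}\label{necessity}
Let $\HH$ be any pseudovariety of groups. Then each maximal subgroup of
a free pro-$\Hbar$ monoid is $\HH$-projective.
\end{Thm}

\begin{Thm}\label{realization}
Let $\HH$ be any pseudovariety of groups and let $P$ be an
$\HH$-projective pro-$\HH$ group.
\begin{enumerate}
\item If $X$ has at least two points and $P$ has weight at most
$\kappa(X)$, then $P$ is isomorphic to the maximal subgroup of $F(X)$ at
some idempotent $e\ne1$.
\item If $P$ is countably based, then $P\cong G_{\HH}(\X)$ for some
non-periodic minimal subshift $\X$ on two letters.
\end{enumerate}
\end{Thm}

Together these theorems give our main result.

\begin{Cor}\label{main}
Let $\HH$ be any pseudovariety of groups and $X$ a profinite space with
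at least two points. Up to isomorphism, the maximal subgroups of the
free pro-$\Hbar$ monoid on $X$ are exactly the $\HH$-projective
pro-$\HH$ groups of weight at most $\kappa(X)$. The groups $G_{\HH}(\X)$
of minimal subshifts are exactly the countably based $\HH$-projective
pro-$\HH$ groups.
\end{Cor}

For instance, in the free profinite monoid on two letters, minimal
subshifts realize the trivial group, every free pro-$p$ group of at most
countable rank, and the universal Frattini cover of every finite group.
We also obtain the exact range of validity of both conclusions
of~\cite[Corollary~3]{RS}.

\begin{Cor}\label{closed}
Let $\HH$ be any pseudovariety of groups.
\begin{enumerate}
\item A profinite group embeds in a free pro-$\Hbar$ monoid if and only
if it embeds in a free pro-$\HH$ group.
\item All closed subgroups of free pro-$\Hbar$ monoids are projective if
and only if $\HH$ is saturated.
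\item All finite subsemigroups of free pro-$\Hbar$ monoids consist of
idempotents if and only if all free pro-$\HH$ groups are torsion-free.
\end{enumerate}
\end{Cor}

Maximality matters in Theorem~\ref{necessity}. If $\HH$ consists of the
abelian groups of exponent dividing $4$, then $F(\{a\})$ has a subgroup
of order $2$, and this is not $\HH$-projective. We note also
that~\cite[Theorem~1]{RS} applies to some pseudovarieties of monoids not
of the form $\Hbar$; these are not treated here.

Section~\ref{s:groups} collects what we need about profinite groups and
derives the two corollaries. Section~\ref{s:free} constructs the free
submonoids on which both theorems rest. The theorems are proved in
Sections~\ref{s:necessity} and~\ref{s:realization}, and
Section~\ref{s:sofic} contains the application to sofic shifts.

\section{Projective pro-$\HH$ groups}\label{s:groups}

From now on $\HH$ is a fixed pseudovariety of groups. Maps are written
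on the left unless stated otherwise, and homomorphisms between profinite
semigroups are continuous. For background see~\cite{qtheory,RZ}.

We shall quote the following fact~\cite[Sections~2.4, 2.6 and~3.5]{RZ}.
The free profinite group on a profinite space $V$ of infinite weight
$\kappa$ is free on a set of cardinality $\kappa$ converging to $1$, and
it maps onto each profinite group $P$ of weight at most $\kappa$. Thus
$P$ is topologically generated by a continuous image of $V$.

The first lemma is standard; for groups it goes back to
Gruenberg~\cite{Gruenberg}.

\begin{Lemma}\label{lift}
Let $T$ be a profinite semigroup whose closed subgroups are pro-$\HH$,
and let $\rho\colon T\to B$ be a homomorphism onto a profinite group. If
$P$ is $\HH$-projective and $\pi\colon P\to B$ is a homomorphism, then
there is a semigroup homomorphism $s\colon P\to T$ with $\rho s=\pi$.
\end{Lemma}
\begin{proof}
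Take an idempotent $f$ in the minimal ideal of $T$. Then $K=fTf$ is a
pro-$\HH$ group with $\rho(K)=B$, so the pullback $K\times_BP$ is a
pro-$\HH$ group mapping onto $P$. By compactness and Zorn's lemma it has
a minimal closed subgroup $E$ for which the projection
$\eta\colon E\to P$ is onto. It suffices to show that $R=\ker\eta$ is
trivial.

Let $D$ be an open normal subgroup of $E$. The map $P\cong E/R\to E/DR$
lifts to $\lambda\colon P\to E/D$. The closed subgroup
$\{x\in E\mid\lambda\eta(x)=xD\}$ meets every coset of $R$, and so equals
$E$ by minimality. Hence $R\le D$. As $D$ was arbitrary, $R=1$.
\end{proof}

The next lemma is where maximal subgroups differ from closed ones.

\begin{Lemma}\label{approx}
Write a profinite monoid as $F=\varprojlim M_i$, with $M_i$ finite and
with projections $\p_i$. Let $e\in F$ be idempotent and let $K_i$ be the
maximal subgroup of $M_i$ at $\p_i(e)$. If $\chi\colon G_e\to B$ is a
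homomorphism to a finite group, then for all sufficiently large $j$
there is a homomorphism $\beta\colon K_j\to B$ with
$\chi=\beta\p_j|_{G_e}$.
\end{Lemma}
\begin{proof}
The groups $K_i$ form an inverse system. Its limit is a subgroup of $F$
containing $G_e$, and hence is $G_e$. Choose $i$ so that $\chi$ factors
through $\p_i(G_e)$. In an inverse system of finite sets, the image of
the limit in a given term equals the image of every sufficiently late
term. So $K_j$ maps into $\p_i(G_e)$ for large $j$, and we take for
$\beta$ the composite $K_j\to\p_i(G_e)\to B$.
\end{proof}

\begin{proof}[Derivation of Corollaries~\ref{main} and~\ref{closed}]
Up to isomorphism there are at most $\kappa(X)$ continuous maps from $X$
to finite monoids, so $F(X)$ has weight at most $\kappa(X)$.
Corollary~\ref{main} now follows from the two theorems.

We turn to Corollary~\ref{closed}. A closed subgroup of $F(X)$ lies in a
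maximal subgroup. The latter is a quotient of a free pro-$\HH$ group,
and embeds in that group by Theorem~\ref{necessity} and
Lemma~\ref{lift}. Conversely, free pro-$\HH$ groups are
$\HH$-projective, so Theorem~\ref{realization} applies to them. This
proves~(1).

If $\HH$ is saturated and a finite group $A$ maps onto $B\in\HH$, then
some subgroup of $A$ belonging to $\HH$ maps onto
$B$~\cite[Lemma~7.6.6]{RZ}. Hence $\HH$-projective groups are
projective, and so are their closed subgroups. Conversely, suppose that
free pro-$\HH$ groups are projective and that $A/\Phi(A)\in\HH$. An
epimorphism from a free pro-$\HH$ group to $A/\Phi(A)$ lifts to $A$. The
lift is onto by the defining property of $\Phi(A)$, whence $A\in\HH$. In
view of~(1), this proves~(2).

Finally, $\Hbar$ is closed under Mal'cev product on the left with the
aperiodic semigroups, because aperiodic morphisms are injective on
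subgroups. By~\cite[Theorem~2]{RS}, each finite subsemigroup of $F(X)$ is
therefore a union of groups. So (3) follows from~(1).
\end{proof}

\section{Free submonoids}\label{s:free}

Since $\Hbar$ contains all finite aperiodic monoids, the abstract free
monoid $X^*$ is a dense submonoid of $F(X)$, and
$F(X)^+=F(X)\setminus\{1\}=F(X)X$ is a closed ideal.

Call a closed submonoid $N$ of a profinite monoid \emph{group-closed} if
it contains $G_e$ for each idempotent $e\in N$. A \emph{group-closed
embedding} is an injective monoid homomorphism with group-closed image.
Such maps take maximal subgroups onto maximal subgroups, and they are
closed under composition. We use two kinds.

\begin{Lemma}\label{restrict}
If $Z\subseteq X$ is closed, then the natural map $F(Z)\to F(X)$ is a
group-closed embedding. If $X=U\sqcup V$ is a partition into clopen
sets, then $F(X)$ is the disjoint union of $F(V)$ and $F(X)UF(X)$.
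\end{Lemma}
\begin{proof}
Every continuous map from $Z$ to a finite monoid extends to $X$, which
gives injectivity. Map $F(X)$ to the multiplicative monoid $\{0,1\}$ by
sending $U$ to $0$ and $V$ to $1$. As $X^*$ is dense, the fibres over $1$
and $0$ are $F(V)$ and $F(X)UF(X)$. In particular, $F(V)$ contains all
factors of its elements.

If $w\notin F(Z)$, there is a homomorphism $\p$ to a finite monoid with
$\p(w)\notin\p(F(Z))$. Then $w\notin F(V)$ for the clopen set
$V=X\cap\p^{-1}\p(Z)$. Thus $F(Z)$ is an intersection of submonoids
$F(V)$ with $V$ clopen, and it too is closed under taking factors. Since
the elements of $G_e$ are factors of $e$, it is group-closed.
\end{proof}

The second kind is a profinite version of Lazard elimination. For finite
$X$ and extension-closed $\HH$, the injectivity below is a case of the
theorem of Almeida and Steinberg on rational codes~\cite{AS}. The fact
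that codes such as $V^*U$ create no new groups goes back to
Sch\"utzenberger; see~\cite{DW}, where Rees extensions play the role of
our monoid $T$.

\begin{Lemma}\label{eliminate}
Let $X=U\sqcup V$ be a partition into clopen sets and put
$Y=F(V)\times U$. The homomorphism $\iota\colon F(Y)\to F(X)$ given by
$\iota(w,u)=wu$ is a group-closed embedding with image
$\{1\}\cup F(X)U$.
\end{Lemma}
\begin{proof}
The image is closed, lies in $\{1\}\cup F(X)U$, and contains the dense
subset $\{1\}\cup X^*U$, so it is as stated. It is group-closed because
$F(X)U$ is a left ideal and $G_1=\{1\}$.

To prove injectivity, let $\psi\colon F(Y)\to L$ be a homomorphism with
$L\in\Hbar$. We show that $\iota(z)$ determines $\psi(z)$. By compactness
there is a surjective homomorphism $\nu\colon F(V)\to M$, with
$M\in\Hbar$, such that $\psi(w,u)$ depends only on $\nu(w)$ and $u$.
Write $\psi(w,u)=h_u(\nu(w))$, where $u\mapsto h_u\in L^M$ is locally
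constant.

Consider the following transformations, acting on the right of
$L\times M$:
\[
(l,n)a_m=(l,nm),\qquad (l,n)b_{h,m}=(l\,h(n),m)
\qquad(m\in M,\ h\in L^M).
\]
They form a monoid $T$, in which the $b_{h,m}$ form an ideal and the
$a_m$ form a copy of $M$. We claim that $T\in\Hbar$. A subgroup missing
the ideal embeds in $M$. Any other subgroup $G$ lies in the ideal; let
$b_{h_0,m}$ be its identity. As this is a right identity, all elements
of $G$ have the form $b_{h,m}$, and $b_{h,m}\mapsto h(m)$ is a semigroup
homomorphism $G\to L$. As it is a left identity, $h(n)=h_0(n)h(m)$ for
all $n$, so this homomorphism is injective. The claim follows.

There is therefore a homomorphism $\theta\colon F(X)\to T$ with
$\theta(v)=a_{\nu(v)}$ for $v\in V$ and $\theta(u)=b_{h_u,1}$ for
$u\in U$. The identity
\[
(l,1)\,\theta(\iota(z))=(l\,\psi(z),1)\qquad(l\in L)
\]
holds for $z\in Y$, and hence for all $z\in F(Y)$. Taking $l=1$ finishes
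the proof.
\end{proof}

A submonoid of $F(X)$ will be called \emph{standard} if it is obtained
from $F(X)$ by finitely many steps of the form
\[
F(Y)\rightsquigarrow F(V)\qquad\text{or}\qquad
F(Y)\rightsquigarrow\{1\}\cup F(Y)U,
\]
where $Y=U\sqcup V$ is a clopen partition of the current basis. The new
basis is $V$ in the first case and $F(V)U$ in the second. By the two
lemmas, a standard submonoid is group-closed and is a free pro-$\Hbar$
monoid on its basis $Y$. Moreover $Y\cap X^+$ is dense in $Y$, since both
steps preserve this property.

\section{Proof of Theorem~\ref{necessity}}\label{s:necessity}

The plan is to extend a given homomorphism from a maximal subgroup to a
standard submonoid, where it can be lifted one generator at a time.

Idempotents $e,f$ of a monoid are \emph{conjugate} if $e=pq$ and $f=qp$
for some $p,q$. This is an equivalence relation, namely Green's relation
$\mathscr D$. Replacing $p,q$ by $epf,fqe$, we may always assume that
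$p=epf$ and $q=fqe$. Then $g\mapsto qgp$ is an isomorphism $G_e\to G_f$
with inverse $h\mapsto phq$.

The induction in the next proof is an instance of the local divisor
technique~\cite{DK}, which Diekert and Walter~\cite{DW} used to describe
the languages recognized by monoids in $\Hbar$.

\begin{Lemma}\label{key}
Let $e\in F(X)$ be idempotent and let $\p\colon F(X)\to M$ be a
homomorphism to a finite monoid. Then there are a standard submonoid $N$
and an idempotent $f\in N$ conjugate to $e$ such that $\p(fNf)$ is a
subgroup of $M$ and
\begin{equation}\label{mult}
\p(fvwf)=\p(fvf)\,\p(fwf)\qquad(v,w\in N).
\end{equation}
\end{Lemma}
\begin{proof}
We argue for all $X$ at once, by induction on the pair $(|M|,|\p(X)|)$
in lexicographic order. If $\p(X)$ consists of units, then $\p(F(X))$ is
a group and $\p(e)=1$, so we may take $N=F(X)$ and $f=e$. Otherwise,
choose a non-unit $c\in\p(X)$ and put $U=X\cap\p^{-1}(c)$ and
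$V=X\setminus U$. If $e\in F(V)$, then the induction hypothesis applies
to $\p|_{F(V)}$, since $|\p(V)|<|\p(X)|$.

By Lemma~\ref{restrict}, the remaining case is $e=xy$ with $x\in F(X)U$.
The idempotent $yex=(ye)(ex)$ is conjugate to $e=(ex)(ye)$, so we may
assume that $e\in F(X)U$. Put
\[
F'=\{1\}\cup F(X)U,\qquad S=\{1\}\cup Mc,
\]
so that $\p(F')\subseteq S$. For $s,s'\in S$, write $s\sim s'$ if
$cs=cs'$. This is clearly a right congruence on the monoid $S$. It is
also a left congruence, since $cs=cs'$ gives $mcs=mcs'$ for all
$m\in M$. Let $\lambda\colon S\to S/{\sim}$ be the quotient map. As $c$
is a non-unit of a finite monoid, $1\notin cM$, and so
\[
|S/{\sim}|=|cS|<|M|.
\]

By Lemma~\ref{eliminate}, $F'$ is free, so the induction hypothesis
applies to $e$ and $\lambda\p\colon F'\to S/{\sim}$. It provides a
standard submonoid $N$ of $F'$, hence of $F(X)$, and a conjugate $f\in N$
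of $e$, for which the conclusions hold with $\lambda\p$ in place of
$\p$. We have $f\neq1$ because $e\ne1$, and so $\p(f)=mc$ for some $m$.
If $s,s'\in\p(fNf)$ and $s\sim s'$, then $s=mcs=mcs'=s'$. Thus $\lambda$
is injective on the subsemigroup $\p(fNf)$, and both conclusions pass
from $\lambda\p$ to $\p$.
\end{proof}

As usual, $x^\omega$ denotes the idempotent in the closed subsemigroup
generated by $x$. Part~(3) of the next statement is needed only in
Section~\ref{s:sofic}.

\begin{Prop}\label{extend}
Let $e\in F(X)$ be idempotent, let $W$ be a neighbourhood of $e$, and let
$\chi\colon G_e\to B$ be a homomorphism to a finite group. Then there are
a standard submonoid $N$, elements $p,q\in F(X)$ and a homomorphism
$\psi\colon N\to B$ such that:
\begin{enumerate}
\item $pq=e$, the element $f=qp$ is an idempotent of $N$, and
$g\mapsto qgp$ is an isomorphism of $G_e$ onto $G_f\subseteq N$;
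\item $\psi(qgp)=\chi(g)$ for all $g\in G_e$;
\item $pwq\in eF(X)e$ and $(pwq)^\omega\in W$ for all $w\in N$.
\end{enumerate}
\end{Prop}
\begin{proof}
By Lemma~\ref{approx} we can choose a homomorphism $\p\colon F(X)\to M$,
with $M$ finite and $\p^{-1}\p(e)\subseteq W$, and a homomorphism
$\beta\colon K\to B$ on the maximal subgroup $K$ of $M$ at $\p(e)$, such
that $\chi=\beta\p|_{G_e}$. Take $N$ and $f$ from Lemma~\ref{key}, and
write $e=pq$, $f=qp$ with $p=epf$ and $q=fqe$. Then (1) holds, as $N$ is
group-closed.

By Lemma~\ref{key}, $w\mapsto\p(fwf)$ is a homomorphism from $N$ to the
maximal subgroup of $M$ at $\p(f)$. That subgroup is carried
isomorphically onto $K$ by $m\mapsto\p(p)m\p(q)$. Hence
$w\mapsto\p(pwq)$ is a homomorphism $N\to K$. This gives~(3), and
$\psi(w)=\beta\p(pwq)$ satisfies~(2).
\end{proof}

Now let $G_e$ be a maximal subgroup of $F(X)$. It is pro-$\HH$. Given
$\chi\colon G_e\to B$ and $\alpha\colon A\to B$ as in~\eqref{problem},
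apply Proposition~\ref{extend}, and let $Y$ be the basis of $N$.
Composing $\psi|_Y$ with a set-theoretic section of $\alpha$ gives a
continuous map $Y\to A$. Since $A\in\Hbar$, this map extends to a
homomorphism $\til\psi\colon N\to A$, and $\alpha\til\psi=\psi$ because
the two sides agree on $Y$. Then $\til\chi(g)=\til\psi(qgp)$ is a lift of
$\chi$, and Theorem~\ref{necessity} is proved.\qed

\section{Proof of Theorem~\ref{realization}}\label{s:realization}

We obtain $P$ as the intersection of a descending chain of free
subsemigroups. Subgroups were produced by iterating substitutions
in~\cite{AV,Almeida,AC}, and the intersection below is what is called
in~\cite{ACG1}, for finite alphabets and finite words, the profinite
image of a directive sequence. Our task is to choose the sequence so that
this image is a prescribed group.

For a profinite group $Q$, let $Z_Q=\{[g]\mid g\in Q\}$ be a copy of its
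underlying space and let $Y_Q=Z_Q\sqcup\{a\}$, with $a$ isolated. Note
that $[1]$ is a letter and not the empty word. For $k\geq1$, define
homomorphisms
\begin{align*}
\rho_Q&\colon F(Y_Q)\to Q, & \rho_Q([g])&=g,\quad\rho_Q(a)=1,\\
\tau_k&\colon F(Z_Q)\to F(Y_Q), & \tau_k([g])&=a^k[g].
\end{align*}
Longer runs of the letter $a$ will serve as markers that a given finite
quotient cannot detect.

\begin{Lemma}\label{marker}
Let $k\ge1$ and let $y\mapsto(w_y,j_y)$ be a continuous injection of a
profinite space $Y$ into $F(Z_Q)\times\{2,\dots,r\}$. Then
\[
\sigma(y)=\tau_k(w_y)\,a^{j_yk}\,[1]
\]
defines a group-closed embedding $\sigma\colon F(Y)\to F(Y_Q)$. For every
$y\in Y$ and every homomorphism $\p$ on $F(Y_Q)$ with $\p(a^k)$
idempotent,
\begin{equation}\label{invisible}
\rho_Q\sigma(y)=\rho_Q(w_y[1]),\qquad \p\sigma(y)=\p\tau_k(w_y[1]).
\end{equation}
\end{Lemma}
\begin{proof}
The sets $V=\{a^k\}\times Z_Q$ and
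$U=\{a^{2k},a^{3k},\dots,a^{rk}\}\times\{[1]\}$ are disjoint closed
subsets of $F(\{a\})\times Z_Q$. Identify $F(Z_Q)\times\{2,\dots,r\}$
with $F(V)\times U$. Then $\sigma$ is the composite
\[
F(Y)\to F(F(V)\times U)\to F(U\sqcup V)\to F(F(\{a\})\times Z_Q)\to F(Y_Q).
\]
The first and third maps are group-closed embeddings by
Lemma~\ref{restrict}, and the other two by Lemma~\ref{eliminate}.
Equations~\eqref{invisible} follow from $\rho_Q(a)=1$ and
$\p(a^{j_yk})=\p(a^k)$.
\end{proof}

\begin{Lemma}\label{limit}
Let $P$ be the inverse limit of a sequence of homomorphisms
$p_n\colon P_{n+1}\to P_n$, $n\ge0$, of profinite groups, and write
$Y_n=Y_{P_n}$ and $\rho_n=\rho_{P_n}$. Let
$\sigma_n\colon F(Y_{n+1})\to F(Y_n)$ be group-closed embeddings and put
$\iota_n=\sigma_0\cdots\sigma_{n-1}$. Assume that:
\begin{enumerate}
\item[(a)] $\rho_n\sigma_n=p_n\rho_{n+1}$ for all $n$;
\item[(b)] for each homomorphism $\p$ from $F(Y_0)$ to a finite monoid,
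there is an $n$ such that the restriction of $\p\iota_n$ to $F(Y_n)^+$
factors through $\rho_n$.
\end{enumerate}
Then $G=\bigcap_n\iota_n(F(Y_n)^+)$ is a maximal subgroup of $F(Y_0)$
isomorphic to $P$. Its identity is $\lim\iota_n(a)$ and is not $1$.
\end{Lemma}
\begin{proof}
Identify $F(Y_n)$ with its image under $\iota_n$. By~(a), the $\rho_n$
induce a homomorphism from the closed subsemigroup $G$ to $P$. For
$(g_n)\in P$, the sets $F(Y_n)^+\cap\rho_n^{-1}(g_n)$ are non-empty,
closed and decreasing, so this homomorphism is onto. It is injective
by~(b). Hence $G\cong P$.

Let $e$ be the identity of $G$; then $e\neq1$. The group $G_e$ lies in
each of the group-closed submonoids $F(Y_n)$ and does not contain $1$, so
$G_e=G$. Finally, if the condition in~(b) holds for $\p$ and $n$, then
by~(a) it holds for $\p$ and all $m\ge n$. Since $\rho_m(a)=1=\rho_m(e)$,
we get $\p\iota_m(a)=\p(e)$ for all such $m$.
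\end{proof}

\subsection*{Proof of part (1)}
We first realize $P$ in $F(Y_P)$. Write $\rho=\rho_P$. The closed
subsemigroup $F(Z_P)[1]$ maps onto $P$, so Lemma~\ref{lift} gives a
semigroup homomorphism $s\colon P\to F(Z_P)[1]$ with
$\rho s=\mathrm{id}_P$. Write $s(1)=t[1]$ with $t\in F(Z_P)$. For
$y\in Y_P$, put
\[
w_y=s(\rho(y))\,t,\qquad
j_y=\begin{cases}2&\text{if }y\in Z_P,\\3&\text{if }y=a.\end{cases}
\]
Then $w_y[1]=s\rho(y)$. The map $y\mapsto(w_y,j_y)$ is continuous, and it
is injective because $s$ is. Let $\sigma_n\colon F(Y_P)\to F(Y_P)$ be the
embedding given by Lemma~\ref{marker} with $k=n!$.

We apply Lemma~\ref{limit} with $P_n=P$ and $p_n=\mathrm{id}_P$.
By~\eqref{invisible}, $\rho\sigma_n(y)=\rho s\rho(y)=\rho(y)$, so (a)
holds. Let $\p$ be a homomorphism to a monoid with $n$ elements. Then
$\p\iota_n(a^{n!})$ is idempotent, and~\eqref{invisible} gives
\[
\p\iota_{n+1}(y)=(\p\iota_n\tau_{n!}s)\rho(y)\qquad(y\in Y_P).
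\]
Both sides are semigroup homomorphisms, so they agree on $F(Y_P)^+$. Thus
(b) holds, and $P$ is a maximal subgroup of $F(Y_P)$ at an idempotent
other than~$1$.

It remains to find a group-closed embedding $F(Y_P)\to F(X)$. Split
$X=U\sqcup V$ into non-empty clopen sets and put $X_1=F(V)\times U$. This
space is infinite and contains copies of $U$ and $V$, so its weight is at
least $\kappa(X)$. Split $X_1=U_1\sqcup V_1$ into non-empty clopen sets,
named so that $V_1$ has weight at least $\kappa(X)$.

By the fact quoted in Section~\ref{s:groups}, there is a surjective
homomorphism $F(V_1)^+\to P$; here we use that a non-empty closed
subsemigroup of a profinite group is a subgroup. By Lemma~\ref{lift},
$P$ embeds in $F(V_1)^+$. Sending $a$ to $1$, we embed the space $Y_P$ in
$F(V_1)$, and hence in $F(V_1)\times U_1$. Lemmas~\ref{restrict}
and~\ref{eliminate} now give group-closed embeddings
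\[
F(Y_P)\to F(F(V_1)\times U_1)\to F(X_1)\to F(X),
\]
as required.

\subsection*{Proof of part (2)}
We repeat the construction with finite alphabets and finite words. Let
$D_0,D_1,\ldots$ be open normal subgroups of $P$ with trivial
intersection. Put $P_0=1$, so that $Y_0=\{a,[1]\}$ has two letters. List
the homomorphisms from $F(Y_0)$ to finite monoids, up to isomorphism, as
$\p_0,\p_1,\ldots$.

Suppose that a finite quotient $\pi_n\colon P\to P_n$ and the maps
$\sigma_0,\dots,\sigma_{n-1}$ have been defined. Put $\p=\p_n\iota_n$ and
choose $k\geq1$ with $\p(a^k)$ idempotent. By Lemma~\ref{lift} there is a
semigroup homomorphism $s\colon P\to F(Z_{P_n})[1]$ with
$\rho_ns=\pi_n$. Then $\p\tau_ks$ maps $P$ onto a finite group. Let
$\pi_{n+1}\colon P\to P_{n+1}$ be the quotient by the open normal
subgroup $D_n\cap\ker\pi_n\cap\ker(\p\tau_ks)$. We obtain factorizations
\[
\pi_n=p_n\pi_{n+1},\qquad \p\tau_ks=\gamma\pi_{n+1}.
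\]

For each $y\in Y_{n+1}$ choose $g_y\in P$ with
$\pi_{n+1}(g_y)=\rho_{n+1}(y)$. By density, there is a finite word $w_y$
over $Z_{P_n}$ such that $w_y[1]$ and $s(g_y)$ have the same image under
$\rho_n$ and the same image under $\p\tau_k$. Choose pairwise distinct
integers $j_y\ge2$, and define $\sigma_n$ by Lemma~\ref{marker}.
By~\eqref{invisible},
\[
\rho_n\sigma_n(y)=p_n\rho_{n+1}(y),\qquad
\p_n\iota_{n+1}(y)=\gamma\rho_{n+1}(y)\qquad(y\in Y_{n+1}).
\]
Thus $P=\varprojlim P_n$ and the hypotheses of Lemma~\ref{limit} hold.
So $P\cong G_e$, where $e=\lim c_n$ for the finite words
$c_n=\iota_n(a)$.

Each word $\sigma_n(y)$ begins with $a$ and has length at least three.
Hence $c_n$ is a proper prefix of every word in the finite set
$\iota_{n+1}(Y_{n+1})$, and the $c_n$ are prefixes of a single
right-infinite word $x$. For each $n$, the word $x$ is a concatenation of
words from $\iota_{n+1}(Y_{n+1})$, so $c_n$ occurs in $x$ with bounded
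gaps. Therefore $x$ is uniformly recurrent, and its factors form the
language of a minimal subshift $\X$.

We have $e\in\ov{L(\X)}$. Each word of $L(\X)$ is a factor of some $c_n$,
which is a prefix of $e$. The set of factors of $e$ is closed, by
compactness, and so it contains $\ov{L(\X)}$. Hence $e\in J(\X)$ and
$G_{\HH}(\X)\cong P$.

Finally, each $\sigma_n(Y_{n+1})$ is a prefix code, since each of its
words ends with the letter following its first run of more than $k$
letters $a$. So $\iota_n(Y_n)$ is a prefix code, and neither of $c_n$ and
$d_n=\iota_n([1])$ is a prefix of the other. As $\sigma_n(a)$ ends in
$aa[1]$, both $c_nc_n$ and $c_nd_n$ lie in $L(\X)$. Thus $L(\X)$ has
arbitrarily long words that can be followed by either letter, and $\X$ is
not periodic. Theorem~\ref{realization} is proved.\qed

\section{An application to sofic shifts}\label{s:sofic}

The following theorem was proved for the minimal ideal by
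Steinberg~\cite{St}, and for sofic shifts by Costa and
Steinberg~\cite{CS}. Both papers require $\HH$ to be closed under
extensions, and~\cite{St} also requires it to contain cyclic groups of
infinitely many prime orders. Like those authors, we use Iwasawa's
criterion~\cite[Corollary~3.5.10]{RZ}: for non-trivial $\HH$, a countably
based pro-$\HH$ group is free of countably infinite rank if every
problem~\eqref{problem} has a \emph{surjective} solution $\til\chi$.

\begin{Thm}
Let $\HH$ be any non-trivial pseudovariety of groups. Let
$\X\subseteq X^{\mathbb Z}$ be a non-periodic irreducible sofic shift
whose language is recognized by a monoid in $\Hbar$. Then $G_{\HH}(\X)$
is a free pro-$\HH$ group of countably infinite rank. In particular, so
is the maximal subgroup of the minimal ideal of $F(X)$ whenever
$2\le|X|<\infty$.
\end{Thm}
\begin{proof}
Let $e\in J(\X)$ be idempotent and let $\chi\colon G_e\to B$ and
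$\alpha\colon A\to B$ be as in~\eqref{problem}. By the hypothesis on the
language, $W=\ov{L(\X)}$ is open. Take $N,p,q,f,\psi$ from
Proposition~\ref{extend}. For $w\in N$ we have $(pwq)^\omega\in W$, so
the element $pwq$ of $eF(X)e$ is a factor of $e$. By stability of compact
monoids~\cite[Chapter~3]{qtheory},
\begin{equation}\label{inside}
pNq\subseteq G_e.
\end{equation}

Let $Y$ be the basis of $N$. It is non-empty, as $f\ne1$. Suppose that
$Y=\{y\}$. Then $y\in X^+$, and $f$ is a limit of powers of $y$. Each
$z\in L(\X)$ is a factor of $e$, and hence of $f$. The language $X^*zX^*$
is recognized by an aperiodic monoid, so its closure $F(X)zF(X)$ is open
and meets $X^*$ in $X^*zX^*$. Hence $z$ is a factor of a power of $y$.
This makes $\X$ periodic, contrary to hypothesis.

So $|Y|\ge2$. Since $f\in Ny$ for some $y\in Y$, there is a proper clopen
subset $U$ of $Y$ with $f\in NU$. Replacing $N$ by $\{1\}\cup NU$
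preserves~\eqref{inside} and the conclusions of
Proposition~\ref{extend}. We may therefore assume that $Y$ is infinite.

Some fibre $Y\cap\psi^{-1}(b)$ is now an infinite clopen set, and so it
can be mapped continuously onto the finite set $\alpha^{-1}(b)$. On the
other fibres, lift $\psi$ by a section of $\alpha$. The resulting map
$Y\to A$ extends to a homomorphism $\til\psi\colon N\to A$ with
$\alpha\til\psi=\psi$. Its image is a subgroup that maps onto $B$ and
contains a coset of $\ker\alpha$, so it is $A$.

The homomorphism $\til\chi(g)=\til\psi(qgp)$ lifts $\chi$.
By~\eqref{inside} it is defined at $pwq$ for each $w\in N$, and
$\til\chi(pwq)=\til\psi(fwf)=\til\psi(w)$. Hence $\til\chi$ is onto, and
Iwasawa's criterion applies. The last assertion is the case
$\X=X^{\mathbb Z}$.
\end{proof}

\end{document}
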